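# ANYONIC CYCLE AMPLITUDES and THE JOINT LAW OF WINDING AND AREA FOR BROWNIAN BRAIDS

Claude

*Autonomous unpublished manuscript*

**Abstract: The $N$-cycle contribution to the $N$-anyon partition function is obtained exactly in the thermodynamic limit, for every $N$, every statistics $\alpha$ and every uniform magnetic field. Equivalently, we find the joint law of the total winding and the Lévy area of a Brownian loop cut into $N$ strands. At zero field this proves, non-perturbatively, the formula $F_N^{(0)}(\alpha)=\prod_{k=1}^{N-1}(1-N\alpha/k)$ of Desbois, Heinemann and Ouvry. Their extension to a finite harmonic well is shown to fail for every $N\ge3$. We also obtain an exact relation between two-cycle cluster terms, an extension to non-abelian anyons of Hecke type, and the mean Alexander and HOMFLYPT polynomials of the Brownian knot in an explicit range of parameters.**

This note deals with $N$ ideal anyons [1] in a uniform magnetic field $b$ and a harmonic well of frequency $\xi$. In units $\hbar=m=\beta=1$, the Hamiltonian on symmetric wave functions is

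$$H=\frac12\sum_{I=1}^N\Big(\vec p_I+\alpha\vec\nabla_I\Theta+\frac b2\,\vec k\times\vec r_I\Big)^2+\frac{\xi^2}{2}\sum_{I=1}^N r_I^2,\qquad \Theta=\sum_{I<J}\theta_{IJ}.\tag{1}$$

Here $\vec k$ is the unit normal to the plane and $\theta_{IJ}$ is the relative angle of a pair. We take the usual regular boundary conditions, that is, the Friedrichs extension. By periodicity and reflection it suffices to treat $0\le\alpha\le1$. The thermodynamic limit is $\xi\to0$.

Myrheim and Olaussen [2] expanded the partition function over cycle types $\mathcal P$, with $\nu_L$ cycles of length $L$:

$$Z_N=\sum_{\mathcal P}F_{\mathcal P}(\alpha)\prod_L\frac1{\nu_L!}\Big(\frac{Z_1(L\beta)}{L}\Big)^{\nu_L}.\tag{2}$$

A cycle of length $L$ corresponds to a planar Brownian loop $\gamma$ of duration $L$. We write $\langle\cdot\rangle_L$ for the average over such loops, translated so that their centre of mass is at the origin.

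Cut a family of loops of total duration $N$ into strands of unit duration. Almost surely no two strands meet at equal times, so they form a braid $\mathcal B$, defined up to conjugation. Let $\pi W$ be the variation of $\Theta$ along it, so that the integer $W$ is the writhe of $\mathcal B$. Let $S$ be the total signed area of the loops. For a single cycle at $b=0$,

$$F_N(\alpha)=\frac{\langle e^{i\pi\alpha W-\xi^2R/2}\rangle_N}{\langle e^{-\xi^2R/2}\rangle_N},\qquad R=\int_0^N|\gamma|^2ds,\qquad F_N^{(0)}(\alpha)=\langle e^{i\pi\alpha W}\rangle_N.\tag{3}$$

The law of $S$ alone is given by Lévy's formula $\langle e^{ibS}\rangle_N=(Nb/2)/\sinh(Nb/2)$ [3]. For the winding, the case $N=2$ follows from the two-anyon spectrum, and $N=3$ was studied numerically in [2]. From lattice simulations, Desbois, Heinemann and Ouvry [4] proposed

$$F_N^{(0)}(\alpha)=\prod_{k=1}^{N-1}\Big(1-\frac{N\alpha}{k}\Big).\tag{4}$$

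Guided by the linear three-anyon states, they also suggested for finite $\xi$

$$F_N(\alpha)\overset{?}{=}\prod_{k=1}^{N-1}\frac{\sinh\big((k-N\alpha)\xi/2\big)}{\sinh(k\xi/2)}.\tag{5}$$

Kristoffersen, Mashkevich, Myrheim and Olaussen [5] found (4) consistent with Monte Carlo data for $N\le4$. They also report it to be exact according to a perturbative calculation [6]. We know of no non-perturbative proof for $N\ge3$, and of no corresponding formula in a magnetic field.

Our main result contains both (4) and Lévy's formula. *For $0\le\alpha\le1$ and real $b\ne0$, as formal series in $t$,*

$$\boxed{\ \sum_{N\ge1}\frac{t^N}{N^2}\big\langle e^{i\pi\alpha W+ibS}\big\rangle_N=b\ln\Xi_b(t),\qquad \Xi_b(t)=\sum_{n\ge0}\frac{e^{(\frac12-\alpha)b\binom n2}\,t^n}{\prod_{k=1}^n2\sinh(kb/2)}\ }\tag{6}$$

*and the limit $b\to0$ is (4).*

This determines the joint law of $W$ and $S$ for all $N$. For example,

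$$\big\langle e^{i\pi\alpha W+ibS}\big\rangle_2=\frac{b}{\sinh b}\;\frac{e^{(\frac12-\alpha)b}-\cosh(b/2)}{\sinh(b/2)},$$

in agreement with the two-anyon spectrum. The series $\Xi_b$ is familiar as the grand partition function of the Calogero model and of anyons projected on the lowest Landau level [7]. A resemblance between these models and (4) was noticed in [4]. No projection is made in (6), which holds at any field and temperature.

We derive (6) from a Witten index. Supersymmetry in anyon systems is an old idea [8]; Sen used it to find $F_{21}$, and indices and chiral states of superconformal anyons are studied in [9]. Two things are added here: a proof that the supercharge respects the Friedrichs boundary conditions, multiple collisions included, and a way to isolate one cycle in the index.

It costs nothing to allow non-abelian statistics from the start. Let $\rho$ be a finite-dimensional unitary representation of the braid group. A wave function is a multivalued function on $X=\{z\in\mathbb C^N: z_I\ne z_J\text{ for }I\neq J\}$ which is multiplied by $\rho(\mathcal B)$ when continued along $\mathcal B$. For $\xi>0$, define $u,v>0$ and $\Omega$ by

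$$u-v=b,\qquad uv=\xi^2,\qquad \Omega=(u+v)/2,$$

and put

$$H=H_0+\frac b2\mathcal L,\qquad H_0=-\frac12\nabla^2+\frac{\Omega^2}2|z|^2,\qquad \mathcal L=\sum_I(z_I\partial_I-\bar z_I\bar\partial_I).\tag{7}$$

For $\rho=e^{i\pi\alpha W}$, this is (1) conjugated by $e^{i\alpha\Theta}$.

Let $\mathcal E$ be the quadratic form of $H_0$. Let $\mathcal D$ be the closure, in the form norm, of the smooth wave functions with compact support in $X$. It is the form domain of both $H_0$ and $H$. An element of $\mathcal D$ lies in the operator domain as soon as the differential operator maps it into $L^2$.

The Feynman–Kac–Itô formula [10] applies, with wave functions continued along the paths. Indeed, it holds with Dirichlet conditions on relatively compact subdomains of $X$. It passes to $X$ by monotone convergence of forms, since Brownian paths avoid collisions.

The heat kernels are therefore dominated by oscillator kernels. Hence $e^{-H_0}$ and $e^{-H}$ are of trace class, the eigenfunctions of $H_0$ are bounded, and

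$$\operatorname{Tr}e^{-H}=\sum_{\nu}\frac1{\nu!}\sum_{L_1+\dots+L_\nu=N}\int\operatorname{tr}\rho(\mathcal B)\prod_{j=1}^\nu d\mu_{L_j}(\gamma_j),\tag{8}$$

where

$$\int f\,d\mu_L=\int\frac{d^2c}{2\pi L^2}\Big\langle f(c+\gamma)\exp\Big(ibS-\frac{\xi^2}2\int_0^L|c+\gamma|^2ds\Big)\Big\rangle_L .$$

The basic identity is the following sum rule. *Assume that the eigenvalues of an elementary counterclockwise exchange have the form*

$$e^{i\pi\eta},\qquad 0\le\eta\le1.\tag{9}$$

*Let $n_\ell$ be the dimension of the space of holomorphic wave functions that are homogeneous of degree $\ell$ and bounded on bounded sets. Then*

$$\sum_{\nu}\frac1{\nu!}\sum_{L_1+\dots+L_\nu=N}\int\operatorname{tr}\rho(\mathcal B)\prod_{j=1}^\nu2\sinh\frac{L_jv}2\,d\mu_{L_j}(\gamma_j)=\sum_\ell n_\ell\,e^{-u(\ell+N/2)}.\tag{10}$$

To prove it, tensor $\rho$ with the exterior algebra of $\mathbb C^N$, on which braids act by permuting the basis vectors $e_I$. Let $\mathcal N$ be the exterior degree, and set

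$$d_I=\Omega^{-1/2}\Big(\bar\partial_I+\frac\Omega2z_I\Big),\qquad Q=\sum_Ie_I\wedge d_I .$$

One has $[d_I,d_J^\dagger]=\delta_{IJ}$ and $H_0=N\Omega+2\Omega\sum_I d_I^\dagger d_I+\Omega\mathcal L$. As differential operators on $X$, it follows that

$$Q^2=0,\qquad[H_0,Q]=-\Omega Q,\qquad[\mathcal L-\mathcal N,Q]=0,$$

$$K:=\{Q,Q^\dagger\}=\sum_Id_I^\dagger d_I+\mathcal N,\qquad H+v\mathcal N=N\Omega+2\Omega K+u(\mathcal L-\mathcal N).\tag{11}$$

The difficulty is that $Q$ could turn a regular eigenfunction into a singular one. We show that, under (9), *$Q$ maps every eigenfunction of $H_0$ into $\mathcal D$.*

We first need a criterion for membership in $\mathcal D$. By a cutoff we mean a real, smooth, symmetric function of compact support in $\mathbb C^N$. Let $\Phi\in L^2$ solve $H_0\Phi=E\Phi$ in $X$. If $\Phi$ agrees with an element of $\mathcal D$ near the support of a cutoff $\chi$, testing the equation against $\chi^2\Phi$ gives

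$$\mathcal E(\chi\Phi)=E\|\chi\Phi\|^2+\tfrac12\|\Phi\nabla\chi\|^2.\tag{12}$$

Let $\Sigma$ be a symmetric finite union of proper linear subspaces, and $\Sigma_\epsilon$ its $\epsilon$-neighbourhood. Suppose that $\chi\Phi\in\mathcal D$ for every cutoff supported away from $\Sigma$, and that for every ball $B$

$$\int_{\Sigma_\epsilon\cap B}|\Phi|^2=O(\epsilon^2).\tag{13}$$

Then $\Phi\in\mathcal D$. To see this, choose smooth symmetric functions $0\le\chi_\epsilon\le1$ that vanish on $\Sigma_\epsilon$, equal $1$ outside $\Sigma_{2\epsilon}$, and have gradient $O(1/\epsilon)$. For any cutoff $\chi$, (12) and (13) bound $\mathcal E(\chi\chi_\epsilon\Phi)$ uniformly in $\epsilon$. Weak compactness gives $\chi\Phi\in\mathcal D$. Letting $\chi$ increase to $1$ with bounded gradient, and using (12) again, gives $\Phi\in\mathcal D$.

The collision set has real codimension two. Taking it for $\Sigma$, we see in particular that *every bounded square-integrable solution belongs to $\mathcal D$.*

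Now let $\Psi$ be an eigenfunction, and consider a simple collision, where $z_1=z_2$ and no other pair coincides. Use $\zeta=(z_1-z_2)/\sqrt2=re^{i\theta}$ and orthogonal coordinates $y$. Diagonalize the exchange of $1$ and $2$ in $\rho$, and fix an eigenvalue $e^{i\pi\eta}$. Write

$$\Psi=\Psi_0+e_\zeta\wedge\Psi_1,\qquad e_\zeta=(e_1-e_2)/\sqrt2,$$

where $\Psi_0,\Psi_1$ do not contain $e_\zeta$. The angular momenta in $\theta$ are $m\in\eta+2\mathbb Z$ for $\Psi_0$, and $m\in\eta+1+2\mathbb Z$ for $\Psi_1$.

Compare with the model in which only this one exchange condition is imposed, on all of $\{\zeta\ne0\}$. The model has a complete orthogonal set of solutions

$$r^{|m|}e^{im\theta}L_n^{|m|}(\Omega r^2)\,e^{-\Omega r^2/2}\times(\text{Hermite function of }y).$$

They are bounded, so by the criterion they are its Friedrichs eigenfunctions.

The terms of $Q$ that act on $y$ keep these functions bounded. The remaining term acts only on $\Psi_0$, through $\partial_{\bar\zeta}$ applied to the factor in front of the Gaussian. By (9), *no $m\in\eta+2\mathbb Z$ lies in $(-1,0)$.* For a polynomial $p$ of $|\zeta|^2$, the only two cases are thus

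$$\partial_{\bar\zeta}(\zeta^mp)=\zeta^{m+1}p'\quad(m\ge0),\qquad \partial_{\bar\zeta}(\bar\zeta^{|m|}p)=\bar\zeta^{|m|-1}\big(|m|p+|\zeta|^2p'\big)\quad(m\le-1).$$

Both are bounded at $\zeta=0$. So $Q$ maps the model eigenspace of energy $E$ into that of energy $E-\Omega$. Its norm there is $O(\sqrt E)$, because $\|Q\Phi\|^2\le C\mathcal E(\Phi)$. By expansion in eigenfunctions, $Q$ maps the operator domain of the model into its form domain.

Let $\chi$ be smooth, even in $\zeta$, and supported near the simple collision. Then $\chi\Psi$ lies in the operator domain of the model. Since $[Q,\chi]$ is a smooth multiplier, $\chi Q\Psi=Q(\chi\Psi)-[Q,\chi]\Psi$ lies in the form domain. A partition of unity now gives $\chi Q\Psi\in\mathcal D$ for every cutoff supported away from the set $\Sigma$ of multiple collisions.

This set has real codimension four. Apply (12) to the bounded function $\Psi$, with a cutoff equal to $1$ on $\Sigma_\epsilon\cap B$, supported in $\Sigma_{2\epsilon}$ and in a larger ball, and of gradient $O(1/\epsilon)$. One gets

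$$\int_{\Sigma_\epsilon\cap B}|Q\Psi|^2\le C\epsilon^{-2}\epsilon^4 .$$

This is (13) for the solution $\Phi=Q\Psi$. Hence $Q\Psi\in\mathcal D$, as claimed.

Thus $Q$ maps each eigenspace of $H_0$ into the one lower by $\Omega$. Since $Q$ and $Q^\dagger$ are adjoint on $\mathcal D$, the operator $Q^\dagger$ maps each eigenspace into the one higher by $\Omega$. Rotations preserve these finite-dimensional spaces, so there is a joint eigenbasis of $H_0$, $\mathcal L$ and $\mathcal N$. It also diagonalizes $H$ and $K$.

By (11), each joint eigenspace of $K$ and $\mathcal L-\mathcal N$ is finite-dimensional. On it, $Q+Q^\dagger$ reverses $(-1)^{\mathcal N}$ and has square $K$. Only $K=0$ therefore contributes to $\operatorname{Tr}(-1)^{\mathcal N}e^{-H-v\mathcal N}$.

A state with $K=0$ has $\mathcal N=0$ and $d_I\Psi=0$ for all $I$. It equals $h\,e^{-\Omega|z|^2/2}$, with $h$ holomorphic and bounded on bounded sets, and $\mathcal L$ is the degree of $h$. Conversely, each $h$ counted by $n_\ell$ gives a bounded square-integrable solution, hence an eigenfunction. So

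$$\operatorname{Tr}(-1)^{\mathcal N}e^{-H-v\mathcal N}=e^{-N\Omega}\sum_\ell n_\ell e^{-u\ell}.$$

Now compute the same trace by (8). For a permutation $\sigma$, the exterior algebra supplies the factor

$$\det(1-e^{-v}\sigma)=e^{-Nv/2}\prod_j2\sinh(L_jv/2).$$

This proves (10).

For ordinary anyons, $\eta=\alpha$ and $h=\prod_{I<J}(z_I-z_J)^\alpha f$, with $f$ symmetric and holomorphic on $X$. At a simple collision, boundedness allows $f$ at most a simple pole, which evenness in $\zeta$ excludes. By Hartogs' theorem $f$ is entire, so it is a homogeneous symmetric polynomial. The right side of (10) is then

$$\frac{e^{-u(N/2+\alpha\binom N2)}}{\prod_{k=1}^N(1-e^{-ku})}=[t^N]\,\Xi_u(t).\tag{14}$$

As a check, take $N=3$ and $b=0$. The part of (10) that is odd under $\alpha\to1-\alpha$ gives $F_{21}=\sinh(3(1-2\alpha)\xi/2)/\sinh(3\xi/2)$, which is Sen's result [8].

The right side of (10) does not depend on $v$, whereas on the left each cycle carries a factor that vanishes with $v$. To use this we pass to connected parts, as in [5]. Give a family of loops the weight $w=e^{i\pi\alpha W}$. Define its connected part $U$ recursively by a sum over set partitions,

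$$w(\gamma_1,\dots,\gamma_\nu)=\sum_{\text{partitions}}\ \prod_{\text{blocks }A}U(\gamma_j,\ j\in A).$$

By the exponential formula, $[t^N]\ln\Xi_u$ is the left side of (10) with $\operatorname{tr}\rho$ replaced by $U$.

Only two properties of $w$ will matter. It is a bounded function of the braid, and it factorizes when a straight line separates the loops into two groups. Consequently $U$ is bounded, and vanishes whenever such a line exists. If no horizontal or vertical line separates the loops, their centres satisfy

$$|c_j-c_1|\le\sqrt2\sum_k\operatorname{diam}\gamma_k.\tag{15}$$

Let $\bar c=\sum_j L_jc_j/N$ and $R=\sum_j\int|\gamma_j-\bar c|^2ds$. Fix $c_1=0$ and define

$$G_{L_1\dots L_\nu}(b,\xi)=\int\prod_{j=2}^\nu\frac{d^2c_j}{2\pi}\,\big\langle U\,e^{ibS-\xi^2R/2}\big\rangle .$$

Brownian diameters have moments of all orders. By (15) and dominated convergence, $G$ is finite and continuous for real $b$ and $\xi\ge0$. The integral over $\bar c$ is Gaussian and equals $2\pi/(Nuv)$. We obtain, for all $u,v>0$,

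$$Nu\,[t^N]\ln\Xi_u=\frac1v\sum_\nu\frac1{\nu!}\sum_{L_1+\dots+L_\nu=N}G_{L_1\dots L_\nu}(u-v,\sqrt{uv})\prod_{j=1}^\nu\frac{2\sinh(L_jv/2)}{L_j^2}.\tag{16}$$

Let $v\to0$ at fixed $u$. The terms with $\nu$ cycles are $O(v^{\nu-1})$, and the term $\nu=1$ tends to $\langle w\,e^{iuS}\rangle_N/N$. This is (6) for $b>0$.

By Lévy's formula, $S$ has an exponential moment. Each coefficient on the left of (6) is therefore analytic in $b$ near the real axis, and each coefficient on the right is meromorphic. So (6) holds for all real $b$, with a removable singularity at $b=0$.

To take the zero-field limit, note that the coefficients of $\Xi_b$ satisfy a two-term recursion, which reads

$$\Xi_b(te^{b/2})-\Xi_b(te^{-b/2})=t\,\Xi_b\big(te^{(\frac12-\alpha)b}\big).$$

Put $D=t\,\partial_t$ and $g=b\,D\ln\Xi_b=\sum_N\langle e^{i\pi\alpha W+ibS}\rangle_N\,t^N/N$. Coefficient by coefficient,

$$\Xi_b(te^{sb})/\Xi_b(t)=\exp\big(sg+\tfrac12s^2b\,Dg+O(b^2)\big).$$

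The recursion becomes

$$e^{\alpha g}(1-e^{-g})=t\exp\Big(\frac b2\alpha(\alpha-1)Dg\Big)+O(b^2).\tag{17}$$

At $b=0$, the series $x=1-e^{-g}$ solves $x=t(1-x)^\alpha$. Lagrange inversion gives

$$F_N^{(0)}(\alpha)=N[t^N]\big(-\ln(1-x)\big)=[x^{N-1}](1-x)^{N\alpha-1}=\prod_{k=1}^{N-1}\Big(1-\frac{N\alpha}k\Big),$$

which proves (4).

The next order in $b$ carries information about the anyon gas in zero field. Let $G_{L,M}=G_{LM}(0,0)$; these are the two-cycle contributions to the cluster coefficients in [5]. *For every $N\ge2$,*

$$\sum_{L=1}^{N-1}\frac{G_{L,N-L}}{L(N-L)}=\alpha(\alpha-1)\sum_{L=1}^{N-1}F_L^{(0)}(\alpha)\,F_{N-L}^{(0)}(\alpha).\tag{18}$$

Indeed, set $u=v=\xi$ in (16). Since $G_N(0,\xi)=F_N^{(0)}+O(\xi^2)$, the right side is

$$\frac{F_N^{(0)}}N+\frac\xi2\sum_L\frac{G_{L,N-L}}{L(N-L)}+o(\xi).$$

The left side is $[t^N]g$ at $b=\xi$. By (17), $\partial_bg=\frac12\alpha(\alpha-1)(Dg)^2$ at $b=0$. Comparing the terms of order $\xi$ gives (18).

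For $N=2,3$ we recover the known values $G_{1,1}=\alpha(\alpha-1)$ and $G_{2,1}=2(1-2\alpha)G_{1,1}$. For $N=4$, two terms of the fourth virial coefficient that were computed separately by Monte Carlo in [5] are exactly related:

$$8G_{3,1}+3G_{2,2}=12\alpha(\alpha-1)(3-13\alpha+13\alpha^2).$$

In general, (18) says that the errors of the tree approximation of [5] cancel in this combination.

We turn to the finite well. *For $N\ge3$, and for all $\alpha\in(0,1)$ with at most $N-3$ exceptions, formula (5) can hold only on a discrete set of values of $\xi$.*

Suppose it holds on a set with a finite accumulation point. Both sides are analytic functions of $\xi^2$ in the half-plane $\operatorname{Re}\xi^2>-(2\pi/N)^2$. For the left side this follows from (3), since $\langle e^{-\xi^2R/2}\rangle_N=(N\xi/2)^2/\sinh^2(N\xi/2)$ is finite and nonzero there. The two sides then agree in the whole half-plane.

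For real $\xi^2$ in this range, (3) is the mean of $e^{i\pi\alpha W}$ over loops $\sum_{n\ne0}a_ne^{2\pi ins/N}$. The $a_n$ are independent complex Gaussians of variance

$$\frac{2}{N\big(\xi^2+(2\pi n/N)^2\big)}.$$

Let $\xi^2$ decrease to $-(2\pi/N)^2$. The variances of $a_{\pm1}$ diverge. The sum of the other modes stays tight in the uniform norm, because its weight remains integrable. After rescaling, which leaves $W$ unchanged, the loop therefore converges in law to $a\,e^{2\pi is/N}+a'e^{-2\pi is/N}$, with $a,a'$ independent standard complex Gaussians.

This is the image of a uniformly traversed circle under a real linear map, which is almost surely invertible and has either orientation with probability $1/2$. On the circle each of the $\binom N2$ chords turns by $2\pi/N$, so $W=N-1$. Since $W$ is locally constant on loops without collisions, $F_N(\alpha)\to\cos((N-1)\pi\alpha)$.

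The product (5) tends instead to

$$\prod_{k=1}^{N-1}\frac{\sin(\pi k/N-\pi\alpha)}{\sin(\pi k/N)}=\frac{\sin N\pi\alpha}{N\sin\pi\alpha}.$$

The two limits are polynomials of degree $N-1$ in $\cos\pi\alpha$, with leading coefficients $2^{N-2}$ and $2^{N-1}/N$. For $N\ge3$ they are distinct. They agree at $\alpha=0$ and $\alpha=1$, hence at no more than $N-3$ points in between. This proves the claim.

The generality of (10) lets us go beyond abelian statistics. Let $q=e^{i\pi\kappa}$ with $0\le\kappa<1/N$. The Hecke algebra, in which an exchange $T$ obeys $(T-q)(T+q^{-1})=0$, is then semisimple. Its irreducible representations $\rho_\lambda$, indexed by Young diagrams with $N$ boxes, are unitary and continuous in $\kappa$ [11]. At $\kappa=0$ they are the irreducible representations $V_\lambda$ of $S_N$.

Let $s_\lambda$ and $p_n$ be the Schur functions and power sums [12]. Let $c(\lambda)$ be the sum of the contents of the boxes, which is the value of the sum of all transpositions on $V_\lambda$. Set

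$$w=e^{i\pi\alpha W}\sum_{|\lambda|=N}\operatorname{tr}\rho_\lambda(\mathcal B)\,s_\lambda,$$

$$\Xi_b=\sum_\lambda t^{|\lambda|}e^{-b\left(\alpha\binom{|\lambda|}2+\kappa c(\lambda)\right)}s_\lambda(e^{-b/2},e^{-3b/2},\dots)\,s_\lambda,\tag{19}$$

where the specialized Schur function is read as a rational function of $e^{-b/2}$. At $\alpha=0$ this is, up to normalization, the Mariño–Vafa series [13].

*For $|\alpha|\le\kappa<1/N$ and real $b\neq0$,*

$$\big\langle w\,e^{ibS}\big\rangle_N=N^2b\,[t^N]\ln\Xi_b,\tag{20}$$

*and in zero field*

$$\langle w\rangle_N=-\frac1\alpha\,[x^N]\exp\Big(-N\alpha\sum_{n\ge1}F_n^{(0)}(\kappa)\frac{p_nx^n}n\Big).\tag{21}$$

*At $\alpha=0$, the right side of (21) is read as its limit $F_N^{(0)}(\kappa)\,p_N$.*

The weight $w$ is bounded, by unitarity. It also factorizes for separated groups of loops. Indeed, the multiplicities in the restriction of $\rho_\lambda$ to two groups of strands are continuous in $\kappa$, so they are the Littlewood–Richardson coefficients. The exchange exponents $\eta=\alpha+\kappa$ and $\eta=1+\alpha-\kappa$ satisfy (9). So (16) and its limit apply, and (20) will follow once the numbers $n_\ell$ are found.

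To find them, we use the Knizhnik–Zamolodchikov realization [14]. Let $M$ be an invertible solution, with values in $\operatorname{End}V_\lambda$, of the flat system

$$dM=M\sum_{I<J}(\alpha+\kappa\,\tau_{IJ})\,d\ln(z_I-z_J),$$

where $\tau_{IJ}$ is the transposition. The holomorphic wave functions for its monodromy are $h=Mf$, with $f$ holomorphic on $X$ and $f(\sigma z)=\sigma f(z)$.

At a simple collision, with $\tau=\tau_{12}$, the exponents $\alpha\pm\kappa$ do not differ by a nonzero integer. Hence $M=C\,\zeta^{\alpha+\kappa\tau}Y(\zeta,y)$, with $C$ constant and $Y$ holomorphic and equal to the identity at the collision point. Uniqueness of this form gives $Y(-\zeta,y)=\tau Y(\zeta,y)\tau$.

The exchange is thus conjugate to $\tau e^{i\pi(\alpha+\kappa\tau)}$. The monodromy is therefore $e^{i\pi\alpha W}$ times a Hecke representation, which is $\rho_\lambda$ by continuity from $\kappa=0$.

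The components $\tau=1$ and $\tau=-1$ of $Yf$ are respectively even and odd in $\zeta$. The powers of $\zeta$ in $h$ are then $\eta+2k$, $k\in\mathbb Z$, and they are nonnegative exactly when $k\ge0$. So $h$ is bounded at simple collisions exactly when $f$ is holomorphic there. By Hartogs' theorem and homogeneity, this means that $f$ is a polynomial.

Such an $h$ is also bounded near a multiple collision. Take a complex line through that point with direction in $X$, and a circle around the point on this line that avoids all collisions. Almost every nearby parallel line meets only simple collisions. On it $|h|^2$ is subharmonic and locally bounded, so inside the translated circle it is bounded by its maximum on that circle. This bound is uniform.

Finally, $\deg h=\deg f+\alpha\binom N2+\kappa c(\lambda)$. The equivariant polynomials $f$ have generating function $s_\lambda(1,x,x^2,\dots)$ [12]. The right side of (10) is thus the coefficient of $t^Ns_\lambda$ in (19), taken at $b=u$. The same holds for every smaller number of particles, and (20) is proved.

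To obtain (21) we use, as in [13], the cut-and-join operator

$$\mathcal C=\frac12\sum_{i,j\geq1}\big[(i+j)p_ip_j\,\partial_{i+j}+ij\,p_{i+j}\,\partial_i\partial_j\big],\qquad\partial_i=\partial/\partial p_i .$$

It satisfies $\mathcal Cs_\lambda=c(\lambda)s_\lambda$ [12]. Hence $\phi=b\ln\Xi_b$ obeys

$$\partial_\kappa\phi=-\frac12\sum_{i,j}ij\,p_{i+j}\,\partial_i\phi\,\partial_j\phi-b\,\mathcal C\phi,\qquad \partial_\alpha\phi=-\frac12(D\phi)^2-\frac b2(D^2-D)\phi .$$

At $\alpha=\kappa=0$, Cauchy's identity gives $\phi=\sum_n b\,p_nt^n/(2n\sinh(nb/2))$. The equations determine $\phi$ order by order in $t$ and are regular in $b$, so we may put $b=0$ in them.

At $\alpha=0$, the first equation then keeps $\phi$ linear in the $p_n$. Setting all $p_n=1$ retains only one-row diagrams, and reduces (19) to (6) with statistics $\kappa$. This fixes the coefficients:

$$D\phi\big|_{\alpha=0}=g_0(t):=\sum_nF_n^{(0)}(\kappa)\frac{p_nt^n}{n}.$$

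The second equation is solved by $D\phi=g_0(x)$ with $x=te^{-\alpha g_0(x)}$. Since $\langle w\rangle_N=N[t^N]D\phi$, Lagrange inversion gives (21).

Closing the braid of a single Brownian loop produces a random knot. Invariants of random braids have mostly been studied asymptotically, for long random words [15]. Here (21) yields exact averages.

Let $P$ be the HOMFLYPT polynomial, normalized by $aP_+-a^{-1}P_-=(q-q^{-1})P_0$ and by $P=1$ on the unknot. The Ocneanu–Jones formula [16] reads

$$P=\frac{a^{-W}}{p_1}\sum_\lambda\operatorname{tr}\rho_\lambda(\mathcal B)\,s_\lambda\quad\text{at}\quad p_n=\frac{a^n-a^{-n}}{q^n-q^{-n}}.$$

Taking $a=e^{-i\pi\alpha}$, we get for $0<|\alpha|\le\kappa<1/N$

$$\langle P\rangle_N=\frac{\sin\pi\kappa}{\alpha\sin\pi\alpha}\,[x^N]\exp\Big(N\alpha\sum_{n=1}^NF_n^{(0)}(\kappa)\frac{\sin n\pi\alpha}{\sin n\pi\kappa}\frac{x^n}n\Big).\tag{22}$$

As $\alpha\to0$ at fixed $\kappa$, $P$ stays uniformly bounded and tends to the symmetrized Alexander polynomial $\Delta(q^2)$. *For $0<\kappa<1/N$ the mean Alexander polynomial is therefore*

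$$\big\langle\Delta(e^{2\pi i\kappa})\big\rangle_N=\frac{N\sin\pi\kappa}{\sin N\pi\kappa}\,F_N^{(0)}(\kappa)=\frac{N\sin\pi\kappa}{\pi}\,\frac{\Gamma(N\kappa)\,\Gamma(N-N\kappa)}{\Gamma(N)}.\tag{23}$$

Two questions remain open. First, the sum rule does not separate the cycle types at finite $\xi$, so it gives neither $F_N(\alpha)$ in a finite well nor the complete virial coefficients. Second, the zeros of (4) at $\kappa=k/N$ cancel all the poles of the middle expression in (23), which is thus regular for $0<\kappa<1$. Our proof stops at $\kappa=1/N$, beyond which unitarity is lost, and we do not know how much further (23) holds.
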